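\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\prob}{\mathbf{P}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\D}{\mathcal{D}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}

\title{A Short Proof of Transience and Recurrence\\ for Long-Range Percolation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Berger proved that in dimensions $d=1,2$ the infinite cluster of long-range
percolation with connection probabilities $\sim\beta|x-y|^{-s}$ is transient
for $d<s<2d$ and recurrent for $s\geq 2d$. We give a short proof of this
theorem. Transience follows from a single inequality: the expected size of the
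largest part of a box whose vertices are close in effective resistance is, in a
suitable sense, almost superadditive. We prove it by adding random bonds
between the two halves of the box, too few to change the law of the
configuration appreciably, but enough to tie the halves together. The same
inequality rules out an infinite cluster at criticality when $d<s<2d$.
Recurrence follows from one explicit test function.
\end{abstract}

\section{Introduction}

\subsection{Background}
In long-range percolation \cite{Sch}, any two vertices of $\Z^d$ may be joined
by a bond, with a probability that decays like a power $-s$ of their distance.
An infinite cluster can then occur even on $\Z$, if $s\leq2$ \cite{NS,AN}.
Berger \cite{Ber} determined when simple random walk on this cluster is
transient in dimensions one and two. The answer changes at $s=2d$.

\subsection{The model: definitions and known results}
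Write $|k|$ for the $\ell^1$ norm. Fix numbers $P_k=P_{-k}\in[0,1)$,
$k\in\Z^d\setminus\{0\}$, with $\sum_kP_k<\infty$. Each bond $\{x,y\}$ is
declared open with probability $P_{x-y}$, independently, and $\omega$ denotes
the set of open bonds. Almost surely all degrees are finite. By ergodicity,
every shift-invariant event has probability $0$ or $1$. The system $\{P_k\}$ is
called \emph{percolating} if an infinite cluster exists a.s.

From percolation theory we need only the classical uniqueness theorem, which
\cite{Ber} uses as well.

\begin{theorem}[\cite{AKN,GKN}]\label{unique}
If $\{k:P_k>0\}$ generates the group $\Z^d$, then a.s.\ there is at most one
infinite cluster.
\end{theorem}

\subsection{Goals}\label{goals}
Our aim is a short and self-contained proof of Berger's theorem. The difficult
half is transience, because all one knows at the outset is that an infinite
cluster exists. The proof in \cite{Ber} has three stages. A multi-scale
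renormalization finds large clusters inside boxes; in the corrected version it
rests on an analysis of inhomogeneous random graphs in the manner of Aldous
\cite{Ald}. Coarse-graining then leads to a model with large parameters.
Finally a second multi-scale renormalization builds a subgraph that carries a
flow of finite energy. This scheme was adapted to inhomogeneous models in
\cite{HHJ,GHMM}. M\"onch \cite{Mon} gave a new renormalization for the first
stage, based on the FKG inequality. Moreno Alonso and Komj\'athy \cite{MK}
deduce transience on transitive graphs of polynomial growth from a
renormalization that produces local giant clusters.

The proof below has none of these stages. It never looks for a cluster that is
connected inside a box, and it builds no flow to infinity. Instead it follows
one expectation as a box is repeatedly doubled. The mechanism is as follows.
If two adjacent boxes have $N$ vertices each, then at least of order
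$N^{2-s/d}$ open bonds run between them, and the number of these bonds
fluctuates by its square root. So if $s<2d$, we can add a small power of $N$
fresh bonds and hardly change the law of $\omega$. Being independent of
$\omega$, the fresh bonds may be used to join sets that depend on all of
$\omega$. A current divided among them costs very little energy.

The ingredients have precedents. Square-root fluctuations in the number of
open bonds drive the uniqueness proof of Aizenman, Kesten and Newman
\cite{AKN} and Hutchcroft's bounds for critical long-range percolation
\cite{Hut1}. Hutchcroft \cite{Hut2} also compares the largest clusters of
successive blocks, at criticality on the hierarchical lattice. Approximating a
mean in Hilbert space by a random sample is Maurey's empirical method
\cite{Pis}. What is new here, as far as we know, is their combination in an
inequality for effective resistances (Lemma~\ref{double}).

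For recurrence we claim no new idea. Averaging the energy of a deterministic
function goes back to a lemma of Peres in \cite[Section~4]{Ber}. It was applied
to long-range networks by Caputo, Faggionato and Gaudilli\`ere \cite{CFG}, and
B\"aumler \cite{Bau} deduced the recurrence half of Berger's theorem by
comparison with the averaged network. We simply write down a function that
works in both dimensions.

\subsection{Behavior of the random walk}
\begin{theorem}[Berger \cite{Ber}]\label{main}
Let $d\in\{1,2\}$, and let $\{P_k\}$ be percolating, with
$P_k\sim\beta|k|^{-s}$ as $|k|\to\infty$ for some $\beta>0$.
\\(I) For $d=1$, the infinite cluster is a.s.\ transient if $1<s<2$ and a.s.\
recurrent if $s=2$.
\\(II) For $d=2$, the infinite cluster is a.s.\ transient if $2<s<4$ and a.s.\
recurrent if $s\geq4$.
\end{theorem}

Transience is Theorem~\ref{transience}. It holds in every dimension, and uses
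only that for some $c>0$, some integer $K\geq1$ and some $s\in(d,2d)$,
\begin{equation}\label{lower}
P_k\geq c|k|^{-s}\qquad\text{whenever }|k|\geq K.
\end{equation}
Recurrence is Theorem~\ref{recurrence}, which needs no independence.

\subsection{Critical behavior}
A few more lines, in Section~\ref{sec:crit}, recover Berger's result that
there is no infinite cluster at criticality.

\begin{theorem}[Berger \cite{Ber}]\label{critical}
Let $d\geq1$. If $\{P_k\}$ is percolating and satisfies \eqref{lower}, then
$\{\kappa P_k\}$ is percolating for some $\kappa<1$.
\end{theorem}

\subsection{Electrical networks}
For $f:\Z^d\to\R$, let
\[
\D_\omega(f)=\sum_{\{x,y\}\in\omega}(f(x)-f(y))^2 .
\]
Both halves of the proof end with the following standard criterion; see
\cite[Theorem~2.12]{Woe}. Finite clusters count as recurrent.

\begin{theorem}[Dirichlet's principle]\label{dirichlet}
If all degrees in $\omega$ are finite, then the cluster of a vertex $o$ is
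recurrent if and only if
\[
\inf\{\D_\omega(f): f\text{ has finite support and }f(o)=1\}=0 .
\]
\end{theorem}

\section{The transience proof}\label{sec:trans}

We will show that, with positive probability, infinitely many vertices lie
within bounded effective resistance of the origin.

Give each bond $e$ an orientation $(e^-,e^+)$, and let $\delta_x$ be the unit
mass at $x$. For a finitely supported $\nu:\Z^d\to\R$, let
\[
\|\nu\|_\omega^2=\inf\Big\{\sum_eF(e)^2:\ \sum_eF(e)(\delta_{e^-}-\delta_{e^+})=\nu\Big\},
\]
where $F$ ranges over the finitely supported real functions (flows) on
$\omega$, and $\inf\emptyset=\infty$. Adding bonds can only decrease
$\|\nu\|_\omega$. The $\nu$ with $\|\nu\|_\omega<\infty$ form a vector space,
on which $\|\cdot\|_\omega$ comes from an inner product. Indeed, project any
admissible $F$, in $\ell^2(\omega)$, onto the orthogonal complement of the
flows admissible for $\nu=0$. The result depends only on $\nu$, is linear in
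$\nu$, and has length $\|\nu\|_\omega$.

The effective resistance $R(x,y)=\|\delta_x-\delta_y\|_\omega^2$ is finite
exactly when $x$ and $y$ are in the same cluster. In that case the
Cauchy--Schwarz inequality gives
\begin{equation}\label{cs}
(f(x)-f(y))^2\leq R(x,y)\,\D_\omega(f).
\end{equation}

For a finite nonempty set $A$, let $\mu_A$ be the uniform probability measure
on $A$, and put
\[
W_\omega(A)=\sum_{x\in A}\|\delta_x-\mu_A\|_\omega^2 .
\]
This is finite exactly when $A$ lies in one cluster. The vectors
$\delta_x-\mu_A$ sum to zero, so when $W_\omega(A)<\infty$ we have the usual
variance identity
\begin{equation}\label{variance}
\sum_{x\in A}\|\delta_x-\nu\|_\omega^2=W_\omega(A)+|A|\,\|\mu_A-\nu\|_\omega^2 .
\end{equation}
It has two consequences. Summing over $\nu=\delta_y$, $y\in A$, gives
\begin{equation}\label{pairs}
\sum_{x,y\in A}R(x,y)=2|A|\,W_\omega(A).
\end{equation}
Taking $\nu=\mu_A$ for the sets $A\cup A'$ and $A'$, where $A'$ is disjoint
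from $A$, gives
\begin{equation}\label{union}
W_\omega(A\cup A')\leq W_\omega(A)+W_\omega(A')+|A'|\,\|\mu_A-\mu_{A'}\|_\omega^2 .
\end{equation}
(If the right side is finite, then $A\cup A'$ lies in one cluster.)

\begin{definition}
For $t\in(0,1]$ and a finite nonempty $B\subset\Z^d$, let
\[
\Phi_B(\omega)=\max_{\emptyset\neq A\subseteq B}\big(|A|-t\,W_\omega(A)\big).
\]
A set $A$ that attains the maximum is called \emph{optimal} for $B$.
\end{definition}

Resistances here are computed in all of $\omega$, not just inside $B$. The
function $\Phi_B$ is increasing in $\omega$, and $1\leq\Phi_B\leq|B|$, the lower
bound coming from singletons. Hence an optimal set satisfies
\begin{equation}\label{optimal}
\Phi_B(\omega)\leq|A|\qquad\text{and}\qquad t\,W_\omega(A)\leq|A| .
\end{equation}

The main lemma says that $\E\Phi_B$ is almost superadditive, with an error that
does not depend on $t$.

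\begin{lemma}\label{double}
Let $B$ and $B'$ be disjoint sets of $N$ vertices each. Suppose that every bond
between them is open with probability at least $p>0$. Then, for all
$t\in(0,1]$,
\[
\E\Phi_{B\cup B'}\geq\E\Phi_B+\E\Phi_{B'}-6N(pN^2)^{-1/6}.
\]
\end{lemma}

Its proof uses two second moment computations. The first bounds the effect of
adding random bonds on the law of $\omega$. The second shows what these bonds
achieve.

\begin{lemma}\label{sprinkle}
Let $S$ be a finite set of bonds, each open with probability at least $p>0$.
Let $\xi\subseteq S$ contain each bond of $S$ with probability $q$,
independently of the other bonds and of $\omega$. For every measurable $H$ with
values in $[0,1]$,
\[
\E H(\omega\cup\xi)\leq\E H(\omega)+q\sqrt{|S|/p}.
\]
\end{lemma}

\begin{proof}
Put $b=q^2|S|/p$. We may assume that $b\leq1$. Let $p_e=\prob(e\in\omega)$. The
law of $\omega\cup\xi$ has density
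\[
Z=\prod_{e\in S}\Big(1-q+\frac{q}{p_e}\mathbf 1_{\{e\in\omega\}}\Big)
\]
with respect to the law of $\omega$. The factors are independent, with mean $1$
and variance at most $q^2/p$. So $\Var Z\leq\exp(b)-1\leq2b$. Since
$\Var H\leq1/4$,
\[
\E H(\omega\cup\xi)-\E H(\omega)=\Cov(Z,H)\leq\sqrt b.\qedhere
\]
\end{proof}

\begin{lemma}\label{average}
Fix $\omega$ and $t\in(0,1]$. Let $A$ and $A'$ be disjoint finite nonempty sets
with $tW_\omega(A)\leq|A|$ and $tW_\omega(A')\leq|A'|$. Let $\xi$ be a random
set of bonds that contains the bonds between $A$ and $A'$ independently, each
with probability $q>0$. Then $\Delta=\|\mu_A-\mu_{A'}\|_{\omega\cup\xi}$
satisfies
\[
\E\min(1,t\Delta^2)\leq\frac{4}{\sqrt{q|A||A'|}} .
\]
\end{lemma}

\begin{proof}
All sums are over $(u,v)\in A\times A'$. Let $\xi_{uv}$ be the indicator of
$\{u,v\}\in\xi$. Then $X=\sum\xi_{uv}$ is binomial with mean
$\lambda=q|A||A'|$. The vectors $w_{uv}=(\delta_u-\mu_A)-(\delta_v-\mu_{A'})$
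satisfy
\[
\sum w_{uv}=0,\qquad
\sum\|w_{uv}\|_\omega^2=|A'|\,W_\omega(A)+|A|\,W_\omega(A')\leq\frac{2|A||A'|}{t}.
\]
Thus $Y=\sum\xi_{uv}w_{uv}=\sum(\xi_{uv}-q)w_{uv}$ is a sum of independent
centered vectors, and $\E\|Y\|_\omega^2\leq2\lambda/t$. Now
\[
X(\mu_A-\mu_{A'})=\sum\xi_{uv}(\delta_u-\delta_v)-Y .
\]
Sending one unit of flow through each of the $X$ bonds shows that the sum on
the right has norm at most $\sqrt X$ in $\omega\cup\xi$. So
$X\Delta\leq\sqrt X+\|Y\|_\omega$ whenever $X\geq1$. Put
$U=\min(1,\sqrt t\,\Delta)$. Whether or not $X=0$,
\[
\lambda U\leq|\lambda-X|+XU\leq|\lambda-X|+\sqrt X+\sqrt t\,\|Y\|_\omega .
\]
Taking expectations gives
$\lambda\,\E U\leq\sqrt\lambda+\sqrt\lambda+\sqrt{2\lambda}\leq4\sqrt\lambda$.
Finally, $\min(1,t\Delta^2)=U^2\leq U$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{double}]
Let $\xi$ be as in Lemma~\ref{sprinkle}, with $S$ the set of the $N^2$ bonds
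between $B$ and $B'$, and with $q=p^{1/3}N^{-4/3}\leq1$.

Condition on $\omega$, and choose optimal sets $A$ for $B$ and $A'$ for $B'$.
By symmetry, suppose that $|A'|\leq|A|$, and define $\Delta$ as in
Lemma~\ref{average}. We try two sets in the maximum that defines
$\Phi_{B\cup B'}(\omega\cup\xi)$. The set $A$ gives at least
$\Phi_B(\omega)$, which by \eqref{optimal} is at least
$\Phi_B(\omega)+\Phi_{B'}(\omega)-|A'|$. The set $A\cup A'$ gives at least
$\Phi_B(\omega)+\Phi_{B'}(\omega)-t|A'|\Delta^2$, by \eqref{union} applied in
$\omega\cup\xi$. Therefore
\[
\Phi_{B\cup B'}(\omega\cup\xi)\geq\Phi_B(\omega)+\Phi_{B'}(\omega)-|A'|\min(1,t\Delta^2).
\]
By \eqref{optimal} and Lemma~\ref{average}, the subtracted term has conditional
expectation at most $4/\sqrt q$. Average over $\omega$, and apply
Lemma~\ref{sprinkle} to $H=\Phi_{B\cup B'}/(2N)$. This yields
\[
\E\Phi_{B\cup B'}(\omega)\geq\E\Phi_B(\omega)+\E\Phi_{B'}(\omega)
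-\frac4{\sqrt q}-\frac{2qN^2}{\sqrt p}.
\]
For our choice of $q$, both $1/\sqrt q$ and $qN^2/\sqrt p$ equal
$N(pN^2)^{-1/6}$.
\end{proof}

For the rest of the section assume \eqref{lower}. Define boxes $B_n$ in the
sublattice $K\Z^d$ by starting from $B_0=\{0\}$ and doubling in each of the $d$
coordinate directions in turn. Then $|B_n|=2^n$, and $B_{n+1}$ is the disjoint
union of $B_n$ and a translate of $B_n$. Distinct points of $B_{n+1}$ are at
distance between $K$ and $2dK2^{n/d}$, so they are joined with probability at
least $p_n=c(2dK2^{n/d})^{-s}$. Let
\[
\phi_n(t)=2^{-n}\,\E\Phi_{B_n},\qquad \epsilon_n=3(4^np_n)^{-1/6}.
\]
Lemma~\ref{double} and shift invariance give
\begin{equation}\label{recursion}
\phi_{n+1}(t)\geq\phi_n(t)-\epsilon_n .
\end{equation}
Since $s<2d$, the numbers $\epsilon_n$ decay geometrically. This suggests the
following condition:
\begin{equation}\label{criterion}
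\phi_m(t)>\sum_{n\geq m}\epsilon_n\qquad\text{for some $m$ and some $t\in(0,1]$}.
\end{equation}

\begin{lemma}\label{start}
If $\{P_k\}$ is percolating, then \eqref{criterion} holds.
\end{lemma}

\begin{proof}
Let $\alpha>0$ be the probability that the cluster of $0$ is infinite, and
choose $m$ with $\sum_{n\geq m}\epsilon_n<\alpha$. Let $A$ be the set of
vertices of $B_m$ whose cluster is infinite. By Theorem~\ref{unique},
a.s.\ either $A$ is empty or $W_\omega(A)<\infty$. In both cases
$\lim_{t\downarrow0}\Phi_{B_m}\geq|A|$. By monotone convergence,
$\lim_{t\downarrow0}\phi_m(t)\geq2^{-m}\E|A|=\alpha$.
\end{proof}

\begin{lemma}\label{finish}
If \eqref{criterion} holds, then with positive probability the cluster of $0$
is transient, and in particular infinite.
\end{lemma}

\begin{proof}
By \eqref{recursion}, there is $\eta>0$ with $\phi_n(t)\geq\eta$ for all
$n\geq m$. Let $A$ be optimal for $B_n$. By \eqref{pairs} and \eqref{optimal},
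the average of $R$ over $A\times A$ is at most $2/t$. So at least
$|A|^2/2\geq\Phi_{B_n}^2/2$ ordered pairs in $B_n$ have $R(x,y)\leq4/t$. Put
$\tau(z)=\prob(R(0,z)\leq4/t)$. Taking expectations and using Jensen's
inequality,
\[
\frac1{|B_n|^2}\sum_{x,y\in B_n}\tau(y-x)\geq\frac{\eta^2}2\qquad\text{for all }n\geq m.
\]
As $|B_n|\to\infty$, it follows that $\tau(z)$ does not tend to $0$ when
$|z|\to\infty$. Hence, with positive probability, $R(0,z)\leq4/t$ for
infinitely many $z$. On this event, every finitely supported $f$ with $f(0)=1$
vanishes at one such $z$, and so $\D_\omega(f)\geq t/4$ by \eqref{cs}. Now apply
Theorem~\ref{dirichlet}.
\end{proof}

\begin{theorem}\label{transience}
Let $d\geq1$. If $\{P_k\}$ is percolating and satisfies \eqref{lower}, then the
infinite cluster is a.s.\ transient.
\end{theorem}

\begin{proof}
The existence of a transient cluster is a shift-invariant event. By
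Lemmas~\ref{start} and \ref{finish} it has positive probability, hence
probability one. A transient cluster must be the unique infinite cluster.
\end{proof}

\section{The recurrence proof}\label{sec:rec}

In this section $C$ denotes a finite constant whose value may change.

\begin{theorem}\label{recurrence}
Let $d\in\{1,2\}$, and let $\omega$ be any random set of bonds of $\Z^d$ with
$\prob(\{x,y\}\in\omega)\leq C|x-y|^{-2d}$ for all $x\neq y$. Then a.s.\ every
cluster is recurrent.
\end{theorem}

\begin{proof}
Degrees have finite mean, so they are a.s.\ finite. Let $\rho(x)=|x|+16$ and
\[
g(x)=\log\log\log\rho(x).
\]
Suppose that $|x|\leq|y|$, and write $\rho=\rho(x)$ and $k=y-x$. Then
$0\leq\log\rho(y)-\log\rho\leq\log(1+|k|/\rho)$. By the concavity of
$\log\log$,
\[
0\leq g(y)-g(x)\leq\frac{\log(1+|k|/\rho)}{\log\rho\,\log\log\rho}.
\]
At most $4j^{d-1}$ vectors $k$ have $|k|=j\geq1$. Using $\log^2(1+u)\leq u^2$
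for $u\leq1$ and $\log^2(1+u)\leq C\sqrt u$ for $u>1$, we obtain, for $d=1,2$,
\[
\sum_{k\neq0}\frac{\log^2(1+|k|/\rho)}{|k|^{2d}}
\leq\frac C{\rho^2}\sum_{1\leq j\leq\rho}j^{1-d}
+\frac C{\sqrt\rho}\sum_{j>\rho}j^{-d-1/2}
\leq\frac{C\log\rho}{\rho^d}.
\]
Count each bond from an endpoint $x$ of smallest norm. Then
\begin{align*}
\E\D_\omega(g)
&\leq\sum_{x\in\Z^d}\frac C{\rho(x)^d\log\rho(x)\,(\log\log\rho(x))^2}\\
&\leq\sum_{r\geq16}\frac C{r\log r\,(\log\log r)^2}<\infty .
\end{align*}
Thus $\D_\omega(g)<\infty$ a.s. For a vertex $o$ and $M>0$, let
\[
f_M=\max\Big(0,\,1-\frac{g-g(o)}M\Big).
\]
This function has finite support, because $g(x)\to\infty$ as $|x|\to\infty$.
Moreover $f_M(o)=1$ and $\D_\omega(f_M)\leq\D_\omega(g)/M^2$. Letting
$M\to\infty$, Theorem~\ref{dirichlet} shows that the cluster of $o$ is
recurrent.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
If $d<s<2d$, then \eqref{lower} holds with $c=\beta/2$ and $K$ large, and
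Theorem~\ref{transience} applies. If $s\geq2d$, then $P_k\leq C|k|^{-2d}$ for
all $k\neq0$, and Theorem~\ref{recurrence} applies.
\end{proof}

\section{Critical behavior}\label{sec:crit}

The point is that \eqref{criterion} is stable under small changes of the
parameters.

\begin{proof}[Proof of Theorem \ref{critical}]
After halving $c$, all the systems $\{\kappa P_k\}$ with
$\frac12\leq\kappa\leq1$ satisfy \eqref{lower} with the same constants. They
therefore share the boxes $B_n$ and the errors $\epsilon_n$. By
Lemma~\ref{start}, \eqref{criterion} holds at $\kappa=1$ for some $m$ and $t$.

Let $\omega_M$ be the set of open bonds with both endpoints in $[-M,M]^d$. Our
flows have finite support, so $\|\nu\|_{\omega_M}\downarrow\|\nu\|_\omega$ and
$\Phi_{B_m}(\omega_M)\uparrow\Phi_{B_m}(\omega)$ as $M\to\infty$. Hence, for
some $M$,
\[
2^{-m}\,\E\Phi_{B_m}(\omega_M)>\sum_{n\geq m}\epsilon_n
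\]
at $\kappa=1$. The left side is a polynomial in $\kappa$, so the inequality
persists for some $\kappa\in(\frac12,1)$. Since
$\Phi_{B_m}(\omega)\geq\Phi_{B_m}(\omega_M)$, the system $\{\kappa P_k\}$
satisfies \eqref{criterion}. By Lemma~\ref{finish} it is percolating.
\end{proof}

\section{Remarks and problems}

The power law in \eqref{lower} served only to make $\sum_n(4^np_n)^{-1/6}$
finite. Suppose instead that
\begin{equation}\label{logs}
P_k\geq c|k|^{-2d}(\log|k|)^a\qquad\text{for all large }|k|.
\end{equation}
For $K$ large we can then take $p_n=c'4^{-n}(n+1)^a$ with some $c'>0$. So
Theorems~\ref{transience} and \ref{critical} remain true under \eqref{logs},
with the same proofs, whenever $a>6$. For $a=0$ and $d\leq2$,
Theorem~\ref{recurrence} shows that transience can fail.

\begin{question}
For $d=1,2$, which exponents $a$ in \eqref{logs} force the infinite cluster to
be transient?
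\end{question}

Berger also shows that the infinite cluster carries, for every $r>1$, a flow to
infinity with $\sum_e|F(e)|^r<\infty$. Our argument uses an inner product and
addresses only $r=2$, which is the case equivalent to transience.

\begin{question}
Is there an analogue of Lemma~\ref{double} for these energies when $1<r<2$?
\end{question}

\end{document}
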